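\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\DL}{\mathcal{D}(L)}

\title[Repelling jumps from every tempered configuration]
{A Markov process for repelling jumps in the continuum,
started from every tempered configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many particles in $\R^d$ that jump with kernel $a$
and repel each other through a potential $\phi$. Kozitsky and R\"ockner
constructed this dynamics for sub-Poissonian initial laws, a class that
contains no nonempty deterministic configuration. We prove that the
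martingale problem is well posed for every configuration with
$\sum_x(1+|x|^q)^{-1}<\infty$, provided that $a$ is bounded and has a moment
of order larger than $q$, and that $\phi$ is bounded and $O(|x|^{-p})$ with
$p>3q/2$. A decay condition is necessary: for each $p<9q/8$ uniqueness can
fail. For an arbitrary jump density and any $\phi$ with
$\int(1-e^{-\phi})<\infty$, hard cores included, we obtain a strong Markov
process on an invariant set that carries all sub-Poissonian measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Markov processes on locally finite configurations are the basic models for
the stochastic dynamics of infinite particle systems in $\R^d$. They are
hard to construct because a bounded region may hold any number of
particles, so that influence can spread at an unbounded rate. The known
constructions avoid this difficulty in one of three ways. The rates may be
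assumed locally bounded or uniformly Lipschitz \cite{GK,Pen}. One may work
in equilibrium, where Dirichlet forms give a process for quasi-every
starting point \cite{ET,KLR}. Or the initial law may be taken from a class
that the evolution of correlation functions preserves
\cite{BK,BKKK,KR,KR2}.

This paper deals with the continuum Kawasaki model, which has the generator
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int_{\R^d}a(y-x)
\exp\Big(-\sum_{z\in\gamma\setminus x}\phi(z-y)\Big)
\big[F(\gamma\setminus x\cup y)-F(\gamma)\big]\,dy .
\end{equation}
Here $a$ is a probability density and $\phi:\R^d\to[0,\infty]$ is Borel.
Neither is assumed to be even. The strongest result on \eqref{L} that we
know is due to Kozitsky and R\"ockner \cite{KR}, who write $a(x-y)$ for our
$a(y-x)$. They assume that $a$ and $\phi$ are bounded, that $\phi$ is
integrable, and that $a$ has a moment of order $d+1$. They prove that the
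martingale problem has a unique solution with paths in
\[
\Gamma_*=\Big\{\gamma:\ \sum_{x\in\gamma}(1+|x|^{d+1})^{-1}<\infty\Big\},
\]
provided that the initial law is sub-Poissonian. Their theorem for a
two-component model \cite{KR2} has the same restriction. It excludes
deterministic initial states, and so these results give no transition
function. The natural question is whether the process can be started, in a
unique way, from every point of $\Gamma_*$.

We show that the answer depends on the decay of $\phi$. Let $\Gamma_q$ be
defined like $\Gamma_*$, with $q$ in place of $d+1$, and let $\phi$ be
bounded and $O(|x|^{-p})$. If $p>3q/2$, and $a$ is bounded with a moment of
order larger than $q$, the problem is well posed on the whole of $\Gamma_q$
(Theorem \ref{main}). No continuity, symmetry or stability of $\phi$ is
needed, although a unit ball at distance $R$ from the origin may contain
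almost $R^q$ particles. If $p<9q/8$, uniqueness can fail
(Theorem \ref{non}). Hence the hypotheses of \cite{KR} do not imply
well-posedness on $\Gamma_*$, even if one adds $\phi=O(|x|^{-d-1})$, which
makes all the energies in \eqref{L} finite there. Finally,
Theorem \ref{gen} extends the main theorem of \cite{KR} to every $a$ and
every $\phi$ with $\int(1-e^{-\phi})<\infty$, and supplies a strong Markov
transition function.

Section 2 describes the state spaces, and Section 3 states the results. In
Section 4 we pass to labeled particles driven by Poisson measures. The three
theorems are proved in Sections 5, 6 and 7.

\section*{Notations and notions}

\begin{itemize}
\item $\Gamma$ is the set of locally finite counting measures on $\R^d$.
Sums over $\gamma\in\Gamma$ respect multiplicities, and
$\langle\gamma,f\rangle=\sum_{x\in\gamma}f(x)$. A configuration without
multiple points is \emph{simple}.
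\item $B_\rho(x)$ is the closed ball of radius $\rho$ about $x$, and
$B_\rho=B_\rho(0)$.
\item $c$ and $C$ are positive constants that may change from line to line.
They do not depend on the large parameters $R$ and $N$, on $n$, or on the
site $y$.
\end{itemize}

\section{Preliminaries}

\subsection{Tempered configurations}
A \emph{weight} is a bounded continuous function $\psi>0$ on $\R^d$ such that
\begin{equation}\label{weight}
(\mathcal A\psi)(x):=\int a(\xi)\psi(x+\xi)\,d\xi\le C_\psi\psi(x),
\qquad x\in\R^d .
\end{equation}
Put $\Psi(\gamma)=\langle\gamma,\psi\rangle$ and
$\Gamma^\psi=\{\gamma:\Psi(\gamma)<\infty\}$. As in \cite{KR}, the space
$\Gamma^\psi$ carries the topology of weak convergence of the finite
measures $\psi\gamma$, and it is Polish.

If $a$ has a moment of order $q>0$, then $\psi_q(x)=(1+|x|^q)^{-1}$ is a
weight, because $\psi_q(x+\xi)\le C(1+|\xi|^q)\psi_q(x)$. We write
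$\Gamma_q=\Gamma^{\psi_q}$, so that $\Gamma_*=\Gamma_{d+1}$. Every $a$
admits an integrable weight, for instance
$\sum_{n\ge0}2^{-n}\mathcal A^n\psi_{d+1}$.

\subsection{Sub-Poissonian measures}
The correlation function $k_\mu^{(n)}$ of a law $\mu$ on $\Gamma$ is the
density of its $n$th factorial moment measure. The class
$\mathcal P_{\exp}$ of sub-Poissonian laws consists of those $\mu$ for which
$\|k_\mu^{(n)}\|_\infty\le\varkappa^n$ for some $\varkappa$ and all $n$.
Such a law is carried by the simple configurations in $\Gamma^\psi$, for
each integrable weight $\psi$.

\section{The Result}

\subsection{The domain of $L$}
Fix a weight $\psi$. Let $\DL$ be the linear span of the constants and the
functions $\exp(-\langle\gamma,v\psi\rangle)$, where $v$ is bounded and
continuous and $\inf v>0$. This is an algebra, and each $F\in\DL$ satisfies
\begin{equation}\label{grad}
|F(\gamma\setminus x\cup y)-F(\gamma)|
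\le C\big(\psi(x)+\psi(y)\big)e^{-c\Psi(\gamma)} .
\end{equation}
By \eqref{weight}, expression \eqref{L} therefore converges absolutely, and
$LF$ is bounded.

For $\psi=\psi_{d+1}$, $\DL$ is the span of the class
$\widetilde{\mathcal F}$ of \cite{KR}. The other test functions used there
are polynomials in the variables $\langle\gamma,v\psi\rangle$ multiplied by
$e^{-\tau\Psi}$. They also satisfy \eqref{grad}, and the proof of
Lemma \ref{lift}(a) shows that our solutions have the martingale property
for them too.

\subsection{Formulating the result}

\begin{definition}
A \emph{solution} of the martingale problem is a law on the cadlag paths in
$\Gamma^\psi$ under which $F(\gamma_t)-\int_0^tLF(\gamma_s)\,ds$ is a
martingale for each $F\in\DL$. The problem is \emph{well posed on} a Borel
set $\mathbb S\subset\Gamma^\psi$ if, for each $\gamma\in\mathbb S$, there
is exactly one solution $P_\gamma$ that starts at $\gamma$, its paths stay
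in $\mathbb S$, and $\gamma\mapsto P_\gamma$ is Borel.
\end{definition}

In this case $\{P_\gamma\}$ is a strong Markov family, and
$\int P_\gamma\,\mu(d\gamma)$ is the only solution with initial law $\mu$
whenever $\mu(\mathbb S)=1$. This is the usual conditioning argument
\cite[Theorem 4.4.2]{EK}. It applies because countably many pairs $(F,LF)$
are dense among all such pairs under bounded pointwise convergence.

\begin{theorem}\label{main}
Let $q>0$ and let $a$ be bounded. Assume that
\[
\int|\xi|^r a(\xi)\,d\xi<\infty
\qquad\text{and}\qquad
\phi(x)\le\bar\phi\,(1+|x|)^{-p}
\]
for some $r>q$, $p>3q/2$ and $\bar\phi<\infty$. Then the martingale problem
is well posed on $\Gamma_q$.
\end{theorem}

\begin{theorem}\label{non}
Let $q>0$ and $0<p<9q/8$. There exist a bounded, compactly supported $a$, a
bounded integrable $\phi=O(|x|^{-p})$, and a simple $\gamma\in\Gamma_q$ such
that at least two solutions start at $\gamma$. If $p<q$, both $a$ and $\phi$
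can be chosen even.
\end{theorem}

\begin{theorem}\label{gen}
Let $a$ be any probability density, let $\int(1-e^{-\phi})\,dx<\infty$, and
let $\psi$ be an integrable weight. There is a Borel set
$\Gamma_\dagger\subset\Gamma^\psi$ with the following properties.
\begin{itemize}
\item[(a)] The martingale problem is well posed on $\Gamma_\dagger$.
\item[(b)] If $\|k^{(n)}_\mu\|_\infty\le\varkappa^n(n!)^\alpha$ for some
$\varkappa<\infty$, some $\alpha<1$ and all $n$, then
$\mu(\Gamma_\dagger)=1$.
\item[(c)] For such $\mu$, the law $\mu_t$ of $\gamma_t$ satisfies
$\|k^{(n)}_{\mu_t}\|_\infty\le e^{nt}\|k^{(n)}_\mu\|_\infty$. In particular,
$\mathcal P_{\exp}$ is invariant.
\end{itemize}
\end{theorem}

A simple initial configuration stays simple at all times, by
Lemma \ref{lift}. Thus Theorem \ref{gen} with $\psi=\psi_{d+1}$ contains the
main theorem of \cite{KR}. The first two theorems give the following
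dichotomy.

\begin{corollary}
Let $a$ be bounded and have all moments. If $\phi$ is bounded and decays
faster than every power, the problem is well posed on every $\Gamma_q$, and
so every configuration of polynomial growth is an admissible initial state.
No fixed power of decay is enough for this, even for even $\phi$ and even,
compactly supported $a$.
\end{corollary}

\subsection{Strategy of the proof and some comments}
Theorem \ref{gen} is proved by a graphical construction in the manner of
Harris \cite{Har}, cf.\ \cite{Pen}. That method bounds the spread of
influence by the local density, which is far too large in
Theorem \ref{main}. There we use instead that repulsion limits itself: if
particles arrive near $y$ at a high rate for some time, then jumps to $y$
become blocked. This idea is taken from the analysis of the random greedy
independent set algorithm by Blelloch, Fineman and Shun \cite{BFS}; see also
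\cite{FN}. In our model, blocking particles also leave, and particles may
arrive by several quick jumps. These two effects are controlled in
Lemmas \ref{ceiling} and \ref{close}, respectively. The result is that
influence crosses only $R^{o(1)}$ interaction ranges in a system of $R^q$
particles. The long-range part of $\phi$ is removed by a change of measure,
which is the source of the exponent $3q/2$.

In Theorem \ref{non} a signal arrives from infinity in finite time. For
lattice systems, this source of non-uniqueness was studied by Gray and
Griffeath \cite{GG}.

Our results leave open the range $9q/8\le p\le3q/2$, or $q\le p\le 3q/2$
for even kernels. They also leave open the endpoint $r=q$ and the case of
unbounded $\phi$ in Theorem \ref{main}. With the moment condition of
\cite{KR}, that theorem covers every $q<d+1$. For $\Gamma_*$ itself it needs
a moment of some order larger than $d+1$.

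\section{The Labeled System}

Let $\gamma=\{x_i\}_{i\in I}\in\Gamma^\psi$. A \emph{labeled solution} is a
family of adapted, piecewise constant cadlag processes $X_i$ with
$X_i(0)=x_i$, no two of which jump at the same time, such that the point
process $\mathsf m_i(dt,d\xi)$ of the jumps of $X_i$ has the compensator
\begin{equation}\label{comp}
a(\xi)\,g_i(t,X_i(t-)+\xi)\,d\xi\,dt,\qquad
g_i(t,y)=\exp\Big(-\sum_{j\ne i}\phi(X_j(t-)-y)\Big).
\end{equation}

\begin{lemma}\label{lift}
(a) If $X$ is a labeled solution, then $\gamma_t=\sum_i\delta_{X_i(t)}$
solves the martingale problem. It is simple at all times if $\gamma$ is
simple.

(b) Every solution that starts at $\gamma$ arises in this way.
\end{lemma}

\begin{proof}
(a) Since $g_i\le1$, \eqref{weight} and Gronwall's inequality give
$\E\psi(X_i(t))\le e^{C_\psi t}\psi(x_i)$. Hence the sum of
$\psi(x)+\psi(y)$ over all jumps $x\to y$ in $[0,T]$ has finite mean. So the
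path is cadlag in $\Gamma^\psi$, and $F(\gamma_t)-F(\gamma)$ is the
absolutely convergent sum of its jumps. By \eqref{comp} and \eqref{grad},
its compensator is $\int_0^t LF(\gamma_s)\,ds$. As \eqref{comp} has a
density, almost surely no jump lands on an occupied point.

(b) Write $LF(\gamma)=\int\nabla F\,J(\gamma,d\gamma')$, where
$\nabla F=F(\gamma')-F(\gamma)$. Take $F_1,\dots,F_n$ in the algebra $\DL$,
evaluated along the path. Integration by parts and induction on $n$ show
that the iterated bracket $[\dots[F_1,F_2],\dots,F_n]$ has the compensator
\[
\int_0^t\!\int\nabla F_1\cdots\nabla F_n\,J(\gamma_s,d\gamma')\,ds .
\]
For $n\ge3$ this bracket is the sum of the products of the jumps. Countably
many members of $\DL$ separate points, so a monotone class argument shows
that the jump measure of $(\gamma_t)$ has the compensator
$J(\gamma_{s-},d\gamma')\,ds$. The case $n=2$ then shows that $F(\gamma_t)$
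has no continuous martingale part, and the case $n=1$ shows that
$F(\gamma_t)-F(\gamma)$ is the sum of its jumps. Thus every jump moves one
point $x$ to a vacant point $y$, and
\[
\gamma_t=\gamma+\sum_{\text{jumps in }(0,t]}(\delta_y-\delta_x).
\]
The series converges absolutely after multiplication by $\psi$, since
$\Psi(\gamma_s)$ is locally bounded.

Follow the initial points along their jumps. At a multiple point, choose the
particle that leaves uniformly at random. Each particle then jumps at rate
at most one, so this defines $X_i$ for all times. Let
$\gamma'_t=\gamma_t-\sum_i\delta_{X_i(t)}\ge0$. Then $\Psi(\gamma'_t)$ is at
most the sum of $\psi(y)$ over the jumps of unlabeled points, and this sum
has compensator at most $C_\psi\int_0^t\Psi(\gamma_s')\,ds$. Stopping when
$\Psi(\gamma_t)$ is large and using Gronwall's inequality, we get
$\gamma'\equiv0$. Now \eqref{comp} follows from the form of $J$.
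\end{proof}

The next lemma is the standard Poisson embedding, cf.\ \cite{BM}.

\begin{lemma}\label{embed}
Let $(\mathbb U,\nu)$ be a standard probability space. Suppose that
piecewise constant processes $X_i$ have no common jumps, and that their
jumps have the compensators $a(\xi)\nu(\mathbb A_i(t,\xi))\,d\xi\,dt$ with
predictable sets $\mathbb A_i(t,\xi)\subset\mathbb U$. Then an extension of
the filtered probability space carries independent Poisson measures $\Pi_i$,
of intensity $dt\,a(\xi)d\xi\,\nu(du)$ with respect to its filtration, such
that $X_i$ jumps by $\xi$ exactly at the points $(t,\xi,u)$ of $\Pi_i$ with
$u\in\mathbb A_i(t,\xi)$.
\end{lemma}

\begin{proof}
Give each jump a mark drawn from $\nu(\,\cdot\,|\mathbb A_i(t,\xi))$. Add
those points of an independent Poisson measure of the stated intensity for
which $u\notin\mathbb A_i(t,\xi)$. The resulting point process has a
deterministic, time-continuous compensator. Hence it is Poisson
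\cite[Theorem II.4.8]{JS}.
\end{proof}

We call the points of $\Pi_i$ the \emph{rings} of particle $i$. A ring has a
\emph{mark} $u$ and a \emph{target} $y=X_i(t-)+\xi$, and it is
\emph{accepted} if the jump takes place. Except in Section 7,
$\mathbb U=[0,1]$ and a labeled solution accepts a ring if $u<g_i(t,y)$. Let
$\Sigma_i(T)$ be the sum of $|\xi|$ over the rings of $i$ in $[0,T]$. It has
a moment of order $r$ whenever $a$ does.

\begin{lemma}\label{limit}
Assume that, almost surely, for all $T$ and $\rho$,
\begin{equation}\label{tail}
\sum_{j\in I}\sup\{\phi(x):|x-x_j|\le\Sigma_j(T)+\rho\}<\infty .
\end{equation}
Let $I_m\uparrow I$ be finite sets, and let $X^m$ be the labeled solution
for $\{x_i\}_{i\in I_m}$. Then there are a labeled solution $X$ for $\gamma$
and a subsequence along which $P(X^m\in\mathbb B)\to P(X\in\mathbb B)$ for
every Borel set $\mathbb B$ that involves finitely many particles and a
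bounded time interval.

Condition \eqref{tail} holds if $\gamma\in\Gamma_q$, $\phi\le C\psi_q$ and
$a$ has a moment of order $q$.
\end{lemma}

\begin{proof}
Drive all the $X^m$ by the same family $\omega$ of rings. Let
$\beta^m\in\{0,1\}^{I\times\mathbb N}$ record which rings are accepted. The
laws of $(\omega,\beta^m)$ have the same first marginal, and $\beta^m$ lies
in a compact space. So a subsequence converges stably \cite{JM}: there is a
pair $(\omega,\beta)$ such that $\E H(\omega,\beta^m)\to\E H(\omega,\beta)$
for every $H$ that is measurable in $\omega$, continuous in $\beta$, and
dominated by an integrable function of $\omega$. Let $X$ be the family that
accepts the rings indicated by $\beta$.

For fixed $\omega$, finitely many paths on $[0,T]$ depend on finitely many
coordinates of $\beta$. So every bounded Borel function of these paths is an
admissible $H$. By \eqref{tail}, the series in $g_i(t,y)$ converges
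uniformly in $\beta$. Hence $g_i(t,y)$ is continuous in $\beta$ and is the
uniform limit of its versions for $I_m$. The identities which express that
\eqref{comp} compensates $\mathsf m_i$ therefore pass to the limit.

Under the last assumptions,
$\sum_{x_j\neq0}P(\Sigma_j(T)>|x_j|/4)\le C\sum_{x_j\neq0}|x_j|^{-q}<\infty$,
and \eqref{tail} follows from the Borel--Cantelli lemma.
\end{proof}

\section{The Uniqueness}

In this section we prove Theorem \ref{main}. We may assume $\bar\phi\ge1$.
Fix $\gamma\in\Gamma_q$ and $T>0$, and choose $\epsilon\in(0,1)$ with
\begin{equation}\label{eps}
r(1-\epsilon)>q,\qquad 2p(1-\epsilon)>3q .
\end{equation}
Throughout, $R$ is large. Put
\[
I_R=\{i:|x_i|\le R\},\quad \ell=R^{1-\epsilon},\quad
M=\lceil R^{\epsilon/4}\rceil,\quad
\varphi_y(z)=\phi(z-y)\1\{|z-y|\le\ell\}.
\]
Since $\gamma\in\Gamma_q$, we have $|I_R|\le R^q$. For a family of paths $Z$,
let
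\[
g_i^Z(t,y)=\exp\Big(-\sum_{j\in I_R\setminus\{i\}}\varphi_y(Z_j(t-))\Big).
\]
We use the constants
\[
k_0=\lceil4q/\epsilon\rceil+1,\qquad \epsilon_0=\frac1{2k_0+2}\le\frac16,
\qquad A=q+d+1,\qquad C_1=\frac{8A\bar\phi}{\epsilon}+\bar\phi,
\]
and the level $K=C_1+A\log R$.

\subsection{The approximating model}
We construct a finite system $Y=(Y_i)_{i\in I_R}$, with $Y_i(0)=x_i$, as a
function of the rings. Put
\[
\delta_n=R^{-q-1}(1+1/M)^n,\qquad t_n=\delta_0+\dots+\delta_{n-1},
\]
and let $n_*$ be the first $n$ with $t_n\ge1/M$. Then $\delta_n\le1/M$ for
$n<n_*$, $t_{n_*}\le2/M$, and $n_*\le CM\log R$. We cover $[0,T]$ by
consecutive \emph{epochs} of length $t_{n_*}$, all contained in $[0,T+1]$.
The construction starts afresh in each epoch, and we measure time from the
beginning of the epoch. The intervals $(t_n,t_{n+1}]$ are called
\emph{windows}. There are at most $CM^2\log R$ windows altogether.

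A \emph{visit} is either the position of a particle of $Y$ at the beginning
of the epoch, or the landing point of a later jump. Let $\Phi_n(y)$ be the
sum of $\varphi_y$ over the visits that begin by time $t_n$. We define
\emph{ceilings} $G_n:\R^d\to[0,1]$ recursively, starting from
$G_{-1}\equiv1$. Write
\begin{gather*}
P_nf(x)=\int a(\xi)\,G_n(x+\xi)f(x+\xi)\,d\xi,\\
W_k(n,y)=\sum_{j\in I_R}P_n^k\varphi_y(Y_j(t_n)),\qquad
\widehat W_k(n,y)=\sum_{j\in I_R}P_{n-1}^k\varphi_y(Y_j(t_n)),
\end{gather*}
and $w_k=\delta_n^kW_k$, $\widehat w_k=\delta_n^k\widehat W_k$. Let $\tau(y)$
be the first $n<n_*$ at which
\begin{equation}\label{rules}
\Phi_n(y)>K\qquad\text{or}\qquad\sum_{k\ge1}\widehat w_k(n,y)>\epsilon_0,
\end{equation}
and let $\tau(y)=n_*$ if there is no such $n$. The site $y$ is \emph{open}
in window $n$ if $n<\tau(y)$. Set
\[
G_n(y)=\min\{1,e^{C_1-\Phi_n(y)}\}\,\1\{n<\tau(y)\}.
\]
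In window $n$, the system $Y$ accepts a ring of $i$ with target $y$ if and
only if
\begin{equation}\label{Yrule}
u<\min\{g^Y_i(t,y),G_n(y)\}.
\end{equation}
The ceilings decrease in $n$, so $W_k\le\widehat W_k\le\bar\phi R^q$. Hence
every open site satisfies
\begin{equation}\label{open}
w_0(n,y)\le K,\qquad\sum_{k\ge1}w_k(n,y)\le\epsilon_0 .
\end{equation}

A \emph{route} of $j$ in window $n$ is a time-ordered list of $k\ge0$ of its
rings in that window such that $u_l<G_n(y_l)$ for all $l\le k$, where
$y_l=Y_j(t_n)+\xi_1+\dots+\xi_l$. Its \emph{end} is $y_k$. The jumps made by
$Y_j$ in the window, up to any given time, form a route. Let $\E_n$ denote
conditional expectation given the past at time $t_n$. Under $\E_n$, the
routes of different particles are independent, and
\begin{equation}\label{mecke}
\E_n\sum_{\text{routes of $j$ with $k$ rings}}f(y_k)
=\frac{\delta_n^k}{k!}\,P_n^kf(Y_j(t_n)).
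\end{equation}

\subsection{The ceiling is rarely felt}
The first lemma says that the second condition in \eqref{rules} is almost
never the one that closes a site.

\begin{lemma}\label{close}
For each $y$ and each epoch, with probability at least $1-R^{-A}$, either
$\tau(y)=n_*$ or $\Phi_{\tau(y)}(y)>K$.
\end{lemma}

\begin{proof}
We omit $y$ from the notation when possible.

\emph{Step 1: routes are completed with positive probability.} Fix
$1\le k\le k_0$. Put $C_2=1+k_0\bar\phi$ and
$U_n=\min\{\Phi_{n+1}-\Phi_n,C_2\}\1\{n<\tau\}$. For $n<\tau$, let
$\mathcal E_j$ be the event that both of the following hold.
\begin{itemize}
\item Particle $j$ has exactly $k$ rings in window $n$, and they satisfy
$u_l<e^{-C_1-1}G_n(y_l)$ for all $l$.
\item For each $y'\in\{y,y_1,\dots,y_k\}$, the sum of $\varphi_{y'}$ over
the ends of all nonempty routes of the other particles is at most $1$.
\end{itemize}
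Given the first condition, all these sites $y'$ are open. By \eqref{mecke},
\eqref{open} and Markov's inequality, the second condition then fails with
conditional probability at most $(k+1)\epsilon_0\le1/2$.

On $\mathcal E_j$ we have
$g_j^Y(t,y_l)\ge e^{-\Phi_n(y_l)-1}\ge e^{-C_1-1}G_n(y_l)$ throughout the
window. So all $k$ rings are accepted, and $\Phi_{n+1}-\Phi_n\le C_2$.
Therefore $U_n\ge\sum_j\1_{\mathcal E_j}\varphi_y(Y_j(t_{n+1}))$, and
\[
\E_nU_n\ge\tfrac12e^{-\delta_n}e^{-k(C_1+1)}\,w_k(n)/k!\ge c\,w_k(n).
\]
On the other hand, $\sum_nU_n\le K+C_2$. Since $e^{-x}\le1-x/2$ on $[0,1]$,
the partial sums of $(\tfrac12\E_nU_n-U_n)/C_2$ have exponential moment at
most one. Thus, with probability at least $1-e^{-\log^2R}$,
\begin{equation}\label{F1}
\sum_{n<\tau}w_k(n)\le C\log^2R .
\end{equation}

\emph{Step 2: $W_k$ grows only through $W_{k+1},W_{k+2},\dots$} We have
$\widehat W_k(n+1)\le W_k(n)+\Delta_n$, where
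\[
\Delta_n=\sum_{j\in I_R}\min\Big\{\bar\phi,
\sum_{\text{nonempty routes of }j}P_n^k\varphi_y(\text{end})\Big\}.
\]
By \eqref{mecke}, $\E_n\Delta_n\le\sum_{l\ge1}\delta_n^lW_{k+l}(n)$. The
terms of $\Delta_n$ are conditionally independent and lie in $[0,\bar\phi]$,
so $\E_ne^{\Delta_n/\bar\phi}\le e^{2\E_n\Delta_n/\bar\phi}$. Hence, with
probability at least $1-n_*^2e^{-\log^2R}$, for all $n'<n<n_*$,
\[
\widehat W_k(n)\le W_k(n')
+2\sum_{i=n'}^{n-1}\sum_{l\ge1}\delta_i^lW_{k+l}(i)+\bar\phi\log^2R .
\]
If $n-n'\le M$, then $\delta_n\le e\delta_{n'}$, and multiplication by
$\delta_n^k$ gives
\begin{equation}\label{F2}
\widehat w_k(n)\le C\Big(w_k(n')+\sum_{i=n'}^{n-1}\sum_{l>k}w_l(i)
+\frac{\log^2R}{M}\Big).
\end{equation}

\emph{Step 3: interpolation.} Assume that \eqref{F1} and \eqref{F2} hold for
all $1\le k\le k_0$. This has probability at least $1-R^{-A}$. Put
\[
V_k=\max\Big\{\sum_{l\ge k}\widehat w_l(n):\ n\le\tau,\ n<n_*\Big\}.
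\]
By the choice of $k_0$, $V_{k_0+1}\le2\bar\phi R^qM^{-k_0-1}\le1/M$. For
$n<M$ we have $\delta_n\le eR^{-q-1}$, so
$\sum_{l\ge1}\widehat w_l(n)\le1/M$. For $M\le n\le\tau$ and an integer
$1\le h\le M$, average \eqref{F2} over $n-h\le n'<n$ and use \eqref{F1}.
Together, these bounds give
\[
V_k\le C\big(h^{-1}\log^2R+hV_{k+1}\big),\qquad1\le k\le k_0 .
\]
If $V_{k+1}\le M^{-\sigma}$ with $0<\sigma\le1$, the choice
$h=\lceil M^{\sigma/2}\rceil$ yields $V_k\le M^{-\sigma/3}$ for large $R$.
After $k_0$ steps we get $V_1\le M^{-3^{-k_0}}<\epsilon_0$. So the second
condition in \eqref{rules} does not hold at $n=\tau$.
\end{proof}

For $t$ in window $n$, define the predictable function
\[
G^*(t,y)=\min\Big\{1,\ \exp\Big(\bar\phi-
\sum_{j\in I_R\text{ with no ring in }(t_n,t)}\varphi_y(Y_j(t_n))\Big)\Big\}.
\]

\begin{lemma}\label{ceiling}
For each $y$ and each $t$ in window $n$,
$\E\,(G^*(t,y)-G_n(y))_+\le4R^{-A}$.
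\end{lemma}

\begin{proof}
List the visits of the epoch in chronological order. The \emph{value} of a
visit at $z$ is $\varphi_y(z)$. Call a visit \emph{early} if the preceding
visits have total value at most $K$. The early visits have total value at
most $K+\bar\phi$. Those that begin by time $t_n$ have total value at least
$\min\{\Phi_n(y),K\}$.

A visit is \emph{lost} at the first ring of its particle after the visit
begins. This happens at rate one, and a ring loses at most one visit. Let
$D$ be the total value of the early visits lost during the epoch, and let
$\lambda=(2\bar\phi)^{-1}\log M$. For $0\le x\le\bar\phi$ we have
$e^{\lambda x}-1\le xM^{1/2}/\bar\phi$. Therefore
\[
\E e^{\lambda D}\le\exp\big(t_{n_*}(K+\bar\phi)M^{1/2}/\bar\phi\big)\le2,
\qquad
P(D>C_1-\bar\phi)\le2M^{-4A/\epsilon}\le2R^{-A}.
\]
If $D\le C_1-\bar\phi$, then
$G^*(t,y)\le\min\{1,e^{C_1-\min\{\Phi_n(y),K\}}\}$. When $\Phi_n(y)>K$, this
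is at most $R^{-A}$. When $\Phi_n(y)\le K$ and the event of
Lemma \ref{close} occurs, $y$ is open and the bound equals $G_n(y)$.
\end{proof}

\subsection{The spread of disagreement}

\begin{lemma}\label{spread}
Let $(X_i)_{i\in I_R}$ be adapted, with $X_i(0)=x_i$, and let it move by
accepting some of the rings that drive $Y$. Suppose that on an event
$\mathcal E$ the following holds: $\Sigma_i(T+1)\le\ell$ for all $i\in I_R$,
and $X$ accepts a ring in $[0,T+1]$ with target $y\in B_{R/2}$ if and only
if $u<g^X_i(t,y)$. Then
\[
P\big(\mathcal E\cap\{X_i\ne Y_i\text{ on }[0,T]
\text{ for some $i$ with }|x_i|\le R/8\}\big)\le C/R .
\]
\end{lemma}

\begin{proof}
Call a ring in window $n$ \emph{exceptional} if its target $y$ in $X$ lies
in $B_R$ and $G_n(y)\le u<G^*(t,y)$. By Lemma \ref{ceiling}, the mean number
of exceptional rings is at most
\[
R^q\,\|a\|_\infty|B_R|\,(T+1)\cdot4R^{-A}\le C/R .
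\]

\emph{Blame.} Consider a ring of $i$ in window $n$ with $X_i(t-)=Y_i(t-)$
and target $y$. The map $s\mapsto\min\{e^s,G_n(y)\}$ is Lipschitz with
constant $G_n(y)$. So the interval between $\min\{g_i^X,G_n\}$ and
$\min\{g_i^Y,G_n\}$, both evaluated at $(t,y)$, has length at most
\[
G_n(y)\sum_{j\ne i:\ X_j(t-)\ne Y_j(t-)}
\big[\varphi_y(X_j(t-))+\varphi_y(Y_j(t-))\big].
\]
Split it predictably into pieces indexed by the pairs $(j,Z)$, with $j$ as
in this sum and $Z\in\{X,Y\}$, the piece $(j,Z)$ having length at most
$G_n(y)\varphi_y(Z_j(t-))$. The ring is \emph{blamed on} $(j,Z)$ if its mark
lies in that piece.

\emph{Chains.} Let $m=\lceil\log^2R\rceil$. A \emph{chain} in window $n$
consists of distinct particles $j_0,\dots,j_m$, letters
$Z^1,\dots,Z^m\in\{X,Y\}$ and, for each $l$, a route $\varrho_l$ of $j_l$
with end $z_l$ and a ring $\mathsf r_l$ of $j_l$ in the window. The ring
$\mathsf r_l$ may or may not belong to $\varrho_l$. Let $y_l$ be the target
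of $\mathsf r_l$, computed from the point that $\varrho_l$ has reached just
before $\mathsf r_l$. We require the following.
\begin{itemize}
\item The route $\varrho_0$ precedes $\mathsf r_0$, and the mark of
$\mathsf r_m$ is less than $G_n(y_m)$.
\item For $l<m$, the route $\varrho_{l+1}$ precedes $\mathsf r_l$. At the
time $t$ of $\mathsf r_l$, we have $Z^{l+1}_{j_{l+1}}(t-)=z_{l+1}$, and
$\mathsf r_l$ has target $y_l$ in both $X$ and $Y$ and is blamed on
$(j_{l+1},Z^{l+1})$.
\end{itemize}
For $l<m$, the mark of $\mathsf r_l$ is thus confined to a predictable set
of measure at most $G_n(y_l)\varphi_{y_l}(z_{l+1})$. Given the past at
$t_n$, this bound depends only on the times and displacements of the listed
rings up to $\mathsf r_l$. We can therefore bound the $\E_n$-mean number of
chains by compensating the listed rings one at a time, from the latest to
the earliest. In the resulting integral we drop the ordering of times
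between different particles.

Now sum and integrate over the data with index $l=m,m-1,\dots,1$, in this
order. At each step $y=y_{l-1}$ is open, because of the factor
$G_n(y_{l-1})$. By \eqref{mecke} and \eqref{open}, each step contributes at
most
\[
2\sum_{k\ge1}k\,\frac{w_k(n,y)}{k!}
+2\delta_n\sum_{k\ge0}\frac{w_k(n,y)}{k!}
\le2\epsilon_0+\frac{2(K+1)}M\le\frac12 .
\]
Here the factor $2$ counts the letters. The first sum covers the case
$\mathsf r_l\in\varrho_l$, and the second the case
$\mathsf r_l\notin\varrho_l$. For a given $j_0$, the data with index $0$
contribute at most $e^{\delta_n}-1\le1$. So the probability that some window
contains a chain is at most $CM^2R^q2^{-m}\log R\le1/R$.

\emph{Induction over the windows.} Assume that $\mathcal E$ occurs and that
there are no exceptional rings and no chains. All positions and targets of
$i$, in both systems, lie within $\ell$ of $x_i$. So $j$ can affect a ring
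of $i$ only if $|x_i-x_j|\le3\ell$.

Suppose that $X_i=Y_i$ up to the beginning of window $n$ whenever
$|x_i|\le\rho$, where $\rho\le R/4$. If $|x_i|\le\rho-3\ell$, then
$g_i^X(t,y)\le G^*(t,y)$ at all targets of $i$ in this window, because
particles that have not rung have not moved. As there are no exceptional
rings, $X$ accepts a ring of such an $i$ if and only if
$u<\min\{g_i^X(t,y),G_n(y)\}$. In particular, $X_i$ follows a route.

Suppose that $X_{j_0}$ and $Y_{j_0}$ separate in this window for some $j_0$
with $|x_{j_0}|\le\rho-3\ell(m+1)$. By \eqref{Yrule}, the ring
$\mathsf r_0$ at which they first separate is blamed on some $(j_1,Z^1)$.
Then $|x_{j_1}-x_{j_0}|\le3\ell$, and the two copies of $j_1$ first
separated at an earlier ring $\mathsf r_1$ of the same window. Continue in
this way for $m$ steps. The separation times decrease, so the particles are
distinct. Let $\varrho_l$ consist of the rings of $j_l$ accepted by $Z^l$
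before $\mathsf r_{l-1}$, and $\varrho_0$ of the rings of $j_0$ accepted
before $\mathsf r_0$. This is a chain, which is a contradiction.

Thus the radius of agreement decreases by at most $3\ell(m+1)$ in each
window. The total decrease is at most $C\ell M^2\log^3R=o(R)$. Starting
from $\rho=R/4$, we end with $\rho\ge R/8$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A solution exists by Lemmas \ref{limit} and \ref{lift}(a). By
Lemma \ref{lift}(b), it remains to prove that all labeled solutions $X$ have
the same law. For $i\in I_R$, define the far field
\[
\eta_i(t,y)=\sum_{j\in I_R\setminus\{i\}}
\phi(X_j(t-)-y)\1\{|X_j(t-)-y|>\ell\}
+\sum_{j\notin I_R}\phi(X_j(t-)-y),
\]
so that $g_i=g_i^Xe^{-\eta_i}$. If $|y|\le R/2$, and
$|X_j(t-)-x_j|\le|x_j|/4$ for all $j\notin I_R$, then
\begin{equation}\label{far}
\eta_i(t,y)\le\bar\phi R^q\ell^{-p}+C\sum_{j\notin I_R}|x_j|^{-p}
\le CR^q\ell^{-p}=:\bar\eta .
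\end{equation}
Let $\widetilde\eta_i=\min\{\eta_i,\bar\eta\}$, evaluated at the target of
the jump. Write $\mathsf m^c_i$ for the compensator \eqref{comp}. With
integrals over $[0,T+1]$, put
\[
\mathcal Z=\exp\sum_{i\in I_R}\Big(\int\widetilde\eta_i\,d\mathsf m_i
-\int(e^{\widetilde\eta_i}-1)\,d\mathsf m_i^c\Big).
\]
The total jump rate in $I_R$ is at most $R^q$. Hence $\E\mathcal Z=1$, and
by \eqref{eps}
\[
\E\mathcal Z^2\le\exp\big(R^q(T+1)(e^{\bar\eta}-1)^2\big)
\le\exp\big(CR^{3q}\ell^{-2p}\big)\longrightarrow1 .
\]
So the total variation distance between $P$ and
$\widetilde P=\mathcal ZP$ tends to zero as $R\to\infty$.

By Girsanov's theorem \cite[Theorem III.3.17]{JS}, passing to
$\widetilde P$ replaces $g_i$ in \eqref{comp} by
$g_ie^{\widetilde\eta_i}\le g_i^X\le1$ for $i\in I_R$ and $t\le T+1$. The
other compensators do not change. Apply Lemma \ref{embed} under
$\widetilde P$, and construct $Y$ from the resulting rings. Let $\mathcal E$
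be the event that $\Sigma_i(T+1)\le\ell$ for all $i\in I_R$ and
$\Sigma_j(T+1)\le|x_j|/4$ for all $j\notin I_R$. By \eqref{eps},
\[
\widetilde P(\mathcal E^c)\le CR^q\ell^{-r}
+C\sum_{j\notin I_R}|x_j|^{-r}\longrightarrow0 .
\]
On $\mathcal E$, \eqref{far} gives $g_ie^{\widetilde\eta_i}=g_i^X$ for
targets in $B_{R/2}$. So Lemma \ref{spread} applies.

Consequently, for each finite $J\subset I$, the $P$-law of $(X_i)_{i\in J}$
on $[0,T]$ is the total variation limit of the laws of $(Y_i)_{i\in J}$. The
law of $Y$ does not depend on the solution $X$, and uniqueness follows.
The map $\gamma\mapsto P_\gamma$ is Borel by \cite[Theorem 4.4.6]{EK}. \qed

\section{The Non-Uniqueness}

Here we prove Theorem \ref{non}. In both examples, two sequences of finite
systems behave differently near the origin, and Lemmas \ref{limit} and
\ref{lift} turn them into two solutions. Let $\mathbf e$ be a unit vector.

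\subsection{Even kernels, $p<q$}
Choose $q'\in(p,q)$ and $\lambda\ge2$ with $\lambda(q'-p)\ge2(q'+1)$. For a
large $R_0$, put
\[
R_{n+1}=R_n^\lambda,\qquad N_n=\lceil R_n^{q'}\rceil,\qquad
\theta_n=R_{n+1}^{-p},\qquad s_n=R_n^{-(q'-p)/2}.
\]
Then $\theta_nN_{n+1}s_{n+1}\ge N_nR_n/2$. Let $a$ be the uniform density on
$B_{1/10}(\mathbf e)\cup B_{1/10}(-\mathbf e)$. For $n\ge1$, let
$\phi=\theta_n$ on the two balls $B_{1/2}(\pm(R_{n+1}-R_n)\mathbf e)$, and
let $\phi=0$ elsewhere. Let $\gamma$ be the union of the clusters
$n=1,2,\dots$, where cluster $n$ consists of $N_n$ distinct points of
$B_{1/10}(R_n\mathbf e)$.

These data have the properties stated in the theorem. Condition \eqref{tail}
holds as well. Indeed, $\Sigma_j(T)\le R_{n-1}/10$ for all but finitely many
$j$, where $n$ is the cluster of $j$, and so only finitely many terms of
\eqref{tail} are nonzero.

Fix an integer $k$ with $k(q'-p)/2\ge q'+1$. Let $V_n^\pm(t)$ be the number
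of particles of cluster $n$ that have exactly one ring in $[0,t)$, this ring
occurring before $s_n$ and pointing in the direction $\pm\mathbf e$.
Consider the event that the following hold for all $n\ge1$.
\begin{itemize}
\item[(i)] Each particle $j$ of cluster $n$ has $\Sigma_j(1)\le R_{n-1}/10$
and at most $k$ rings in $[0,s_n]$.
\item[(ii)] Some particle of cluster $1$ rings before $s_1$.
\item[(iii)] No ring of cluster $n$ at a time $t\le1$, with direction
$\pm\mathbf e$, has $u<\exp(-\theta_nV^\pm_{n+1}(t))$.
\end{itemize}
For a given $n$, (i) fails with probability at most $C/R_n$. Condition (ii)
fails with probability $e^{-N_1s_1}$. The variable $V^\pm_{n+1}(t)$ is
binomial, with mean at least $cN_{n+1}\min\{t,s_{n+1}\}$. So the mean number
of rings that violate (iii) is at most
\[
N_n\int_0^1e^{-c\theta_nN_{n+1}\min\{t,s_{n+1}\}}\,dt
\le\frac{CN_n}{\theta_nN_{n+1}s_{n+1}}\le\frac C{R_n}.
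\]
For large $R_0$, the event therefore has probability at least $3/4$. Assume
that it occurs.

Take the finite system formed by the clusters $1,\dots,m$, and call cluster
$n$ \emph{active} if $m-n$ is even. Suppose that no particle of an inactive
cluster has moved before time $t\le1$. Consider the first ring of a particle
of an active cluster $n$, and suppose that it occurs before
$\min\{t,s_n\}$. Its target is within $1/5$ of $(R_n\pm1)\mathbf e$. By (i),
this target is not affected by cluster $n$ or by the clusters $n'$ with
$|n'-n|\ge2$. It is not affected by the unmoved clusters $n-1$ and $n+1$
either, because of the shift by $\pm\mathbf e$. So this ring is accepted.

Hence, if $n$ is inactive, then just before time $t$ at least
$V^\pm_{n+1}(t)$ particles lie within $1/5$ of $(R_{n+1}\pm1)\mathbf e$.
Each of them contributes $\theta_n$ at a target of cluster $n$ in the
direction $\pm\mathbf e$. By (iii), a ring of cluster $n$ at time $t$ is
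rejected. It follows that the inactive clusters do not move in $[0,1]$.

Thus cluster $1$ stays at rest if $m$ is even. By (ii), it does not stay at
rest if $m$ is odd. Limit points along even and odd $m$ give two solutions.
The probability that all the initial points of cluster $1$ belong to
$\gamma_1$ is at least $3/4$ for the first and at most $1/4$ for the second.
\qed

\subsection{The case $p<9q/8$}
When $p\ge q$, a distant cluster changes the jump rates only slightly, and
the signal has to be amplified. We do this with two populations that inhibit
each other.

Increasing $p$ if necessary, assume that $q<p<9q/8$. Choose $q'<q$ such that
$\kappa:=p/q'-1<1/8$. Choose an integer $k\ge2$ so large that
\[
\delta=\frac1{4(k-1)}\qquad\text{satisfies}\qquad
3\zeta:=\frac14-2\kappa-3\delta>0 .
\]
For $n\ge n_0$, with $n_0$ large, put $N_n=2^{2^n}$, $R_n=N_n^{1/q'}$ and
$t_n=N_n^{-\delta}$.

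\subsubsection*{The construction}
Identify each integer $x$ with the point $x\mathbf e$. Put $\mathsf b=10k$,
and $v_\nu=\mathsf b^\nu$ for $\nu=1,\dots,4$. Let $k_1=k_2=k$ and
$k_3=k_4=1$. The \emph{star}
\[
\mathsf S=\{jv_\nu:\ 0\le j\le k_\nu,\ 1\le\nu\le4\}
\]
has four arms, with tips $\mathsf t_\nu=k_\nu v_\nu$. Let
$\partial\mathsf S=(\mathsf S+\{v_1,\dots,v_4\})\setminus\mathsf S$. With
$\rho=1/(10(k+2))$, let $a$ be the uniform density on
$\bigcup_\nu B_\rho(v_\nu)$.

Choose centers $x_{n,\nu}\in\mathsf b^5\mathbb Z$, with
$|x_{n,\nu}-R_n|\le Cn^3$, such that all differences of two distinct centers
are distinct. This can be done successively, since each new center has to
avoid only $O(n^3)$ values. The configuration $\gamma$ is the union of the
\emph{reservoirs} $(n,\nu)$, each consisting of $N_n$ distinct points of
$B_\rho(x_{n,\nu})$. Then $\gamma\in\Gamma_q$.

Put $\phi=1$ on $B_{1/4}(-w)$ for each $w\in\partial\mathsf S$. A
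\emph{link} $(n',\nu')\to(n,\nu)$ of strength $\theta$ means that
$\phi=\theta$ on
$B_{1/4}(x_{n',\nu'}+\mathsf t_{\nu'}-x_{n,\nu}-\mathsf t_\nu)$. For each
$n$ we install the following links, and we put $\phi=0$ elsewhere:
\[
\begin{array}{lll}
(n,2)\to(n,1), & (n,1)\to(n,2), & \text{of strength }N_n^{-1/2};\\[2pt]
(n,2)\to(n,3), & (n,1)\to(n,4), & \text{of strength }N_n^{-1/2-\zeta};\\[2pt]
(n+1,4)\to(n,1), & (n+1,3)\to(n,2), &
\text{of strength }N_{n+1}^{-1-\kappa}=R_{n+1}^{-p}.
\end{array}
\]
The first four links have length $O(n^3)$, and the last two have length at
most $2R_{n+1}$. So $\phi$ is bounded, integrable and $O(|x|^{-p})$. In
particular, \eqref{tail} holds.

Suppose that every particle is still on its own star $x_{n,\nu}+\mathsf S$,
up to the error made in its jumps. Then all positions and targets are within
$1/10$ of the corresponding integers. The choice of the centers and the
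uniqueness of expansions in base $\mathsf b$ imply two facts.
\begin{itemize}
\item A target on the star is affected only through a link. The link
$(n',\nu')\to(n,\nu)$ acts only from the particles at the tip
$x_{n',\nu'}+\mathsf t_{\nu'}$ on the targets at the tip
$x_{n,\nu}+\mathsf t_\nu$. Indeed, if $s,s'\in\mathsf S$, $\nu\ne\nu'$ and
$s'+\mathsf t_\nu=s+\mathsf t_{\nu'}$, then $s'=\mathsf t_{\nu'}$ and
$s=\mathsf t_\nu$. Also, no difference of two points of $\mathsf S$ lies in
$\partial\mathsf S$.
\item A target in $x_{n,\nu}+\partial\mathsf S$ receives the energy $1$ from
each other unmoved particle of the reservoir $(n,\nu)$.
\end{itemize}
Except with probability $e^{-cN_n}$, at least $N_n/3$ particles of a
reservoir do not ring in $[0,1]$. So, outside an event of probability at
most $\sum_nCN_ne^{-cN_n}$, a finite union of reservoirs evolves on $[0,1]$
like the \emph{ideal} system, in which all targets off the stars are
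rejected. In the ideal system, a particle enters each arm and advances along
it at rate $1/4$, and it stays at the tip once it is there. Only the last
step on arm $\nu$ of reservoir $(n,\nu)$ is slowed down by the links.

Let $A_{n,\nu}(t)$ be the number of particles at
$x_{n,\nu}+\mathsf t_\nu$, and let
\[
H_n=\{A_{n,3}(t_n)\ge N_nt_n/10,\ \ A_{n,4}(1)\le N_nt_n/20\}.
\]

\begin{lemma}\label{amp}
In an ideal system that contains the four reservoirs $(n,\nu)$, we have
$P(H_{n+1}\setminus H_n)\le CN_n^{-c}$.
\end{lemma}

\begin{proof}
We work on $H_{n+1}$ and discard events of probability $O(N^{-c})$, where
$N=N_n$. Put
\[
\varepsilon=N^{-1/2},\qquad s=t_{n+1}=N^{-2\delta},\qquad
\theta=N_{n+1}^{-1-\kappa},\qquad
\eta=\theta N_{n+1}s=N^{-1/4+3\zeta+\delta}.
\]
Write $A^+=A_{n,1}$, $A^-=A_{n,2}$, and
\[
g^\pm=e^{-\varepsilon A^\mp},\qquad
h^+=e^{-\theta A_{n+1,4}},\qquad h^-=e^{-\theta A_{n+1,3}} .
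\]
Then $e^{-1}\le h^\pm\le1$. On $H_{n+1}$,
\begin{equation}\label{bias}
1-h^-/h^+\ge\eta/40\ \text{ on }[s,1],\qquad
1-h^-/h^+\ge-\eta\ \text{ on }[0,s].
\end{equation}

Let $Q^\pm$ be the number of particles one step before the tip counted by
$A^\pm$. Then $A^\pm$ jumps at rate $\frac14Q^\pm h^\pm g^\pm$. The sums
$\bar Q^\pm=Q^\pm+A^\pm$ count independent arrivals that the links do not
affect. They have the same mean $\mathsf q(t)$, which is comparable to
$Nt^{k-1}$ on $(0,1]$. In particular, $\mathsf q(s)$ is comparable to
$N^{1/2}$. Bernstein's inequality on a grid of times, together with
monotonicity, gives
\[
|\bar Q^\pm(t)-\mathsf q(t)|\le\mathsf q(t)^{1/2}\log N+\log^2N,
\qquad t\le1 .
\]
The same estimate applies to the number of arrivals that have rung again by
time $t$, whose mean is at most $(1-e^{-1})\mathsf q(t)$. Hence
\begin{equation}\label{feed}
\begin{aligned}
&Q^+\ge cNt^{k-1},&&|\bar Q^+-\bar Q^-|\le CQ^+N^{-1/4}\log N
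&&\text{on }[s,1],\\
&Q^+\le CN^{1/2},&&|\bar Q^+-\bar Q^-|\le CN^{1/4}\log N
&&\text{on }[0,s].
\end{aligned}
\end{equation}

Define
\[
\Lambda^\pm(t)=\frac{1-e^{-\varepsilon}}4\int_0^tg^+g^-h^\pm Q^\pm\,du,
\qquad D=\Lambda^+-\Lambda^- .
\]
The processes $g^\mp-1+\Lambda^\pm$ are martingales. Their jumps have size
at most $\varepsilon$ and total size at most $1$, so their second moments
are at most $\varepsilon$. By Doob's inequality they are bounded on $[0,1]$
by $N^{-1/4+\zeta}=o(\eta)$, except with probability $O(N^{-2\zeta})$. Thus
\begin{equation}\label{mart}
g^-=1-\Lambda^++o(\eta),\qquad g^+-g^-=D+o(\eta),
\end{equation}
uniformly on $[0,1]$. Next,
\[
D'=\Big(1-\frac{h^-}{h^+}\Big)(\Lambda^+)'
+\frac{1-e^{-\varepsilon}}4\,g^+g^-h^-
\big[(\bar Q^+-\bar Q^-)-(A^+-A^-)\big].
\]
For the term with $A^+-A^-$ we use
\[
\varepsilon g^+g^-|A^+-A^-|=g^+g^-|\log(g^+/g^-)|\le|g^+-g^-|
\le|D|+o(\eta).
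\]
By \eqref{feed}, the term with $\bar Q^+-\bar Q^-$ is
$o(\eta)(\Lambda^+)'$ on $[s,1]$, and its integral over $[0,s]$ is
$o(\eta)$. Also $\Lambda^+(s)\le Cs=o(1)$. Together with \eqref{bias}, this
gives
\[
D'\ge\frac\eta{50}(\Lambda^+)'-|D|-f,\qquad f\ge0,\qquad
\int_0^1f\,dt=o(\eta).
\]
Write $|D|=D\operatorname{sign}D$ and use an integrating factor, which lies
between $e^{-1}$ and $e$. We obtain $D\ge c\eta\Lambda^+-o(\eta)$. By
\eqref{mart},
\[
g^+\ge g^-+c\eta(1-g^-)-o(\eta)\ge c\eta/2\qquad\text{on }[0,1].
\]

This has two consequences. First, $\varepsilon A^-\le\log N$ on $[0,1]$. So
every ring aimed at the tip counted by $A_{n,3}$ is accepted if its mark is
less than $1/2$. The first ring of a given particle of $(n,3)$ is of this
kind and precedes $t_n$ with probability $(1-e^{-t_n})/8$. Hence
$A_{n,3}(t_n)\ge Nt_n/10$.

Second, $A^+$ has jump rate at least $c\eta Nt^{k-1}$ on $[s,1]$. At time
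$t'=t_n/40$, its compensator is therefore at least
$c\eta Nt_n^k=cN^{1/2+3\zeta}$. By the exponential martingale inequality,
$A^+(t')\ge cN^{1/2+3\zeta}$ too. After $t'$, a ring aimed at the tip
counted by $A_{n,4}$ can be accepted only if $u<\exp(-cN^{2\zeta})$, and we
may discard the event that such a ring exists in $[0,1]$. So $A_{n,4}(1)$ is
at most the number of rings of $(n,4)$ before $t'$. This number is at most
$2Nt'=Nt_n/20$.
\end{proof}

Consider now the finite system made of all reservoirs $(n,\nu)$ with $n<m$
and the single reservoir $(m,3)$. Here $A_{m,4}=0$, and nothing slows down
$A_{m,3}$. So $H_m$ holds except with probability $O(N_m^{-c})$. Take $n_0$
large. By Lemma \ref{amp}, with probability at least $3/4$, uniformly in
$m$, all particles stay on their stars up to time $1$ and $H_{n_0}$ occurs.

Let $m\to\infty$ in Lemma \ref{limit}. The bound $3/4$ passes to the limit
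for each finite set of particles, and hence for the whole system. We obtain
a solution for which, with probability at least $3/4$,
\[
\gamma_1\big(B_{1/4}(x_{n_0,3}+\mathsf t_3)\big)>
\gamma_1\big(B_{1/4}(x_{n_0,4}+\mathsf t_4)\big).
\]
The ideal system is symmetric under the exchange $1\leftrightarrow2$,
$3\leftrightarrow4$. Using $(m,4)$ in place of $(m,3)$, we get a solution
for which the opposite inequality has probability at least $3/4$. This
completes the proof of Theorem \ref{non}. \qed

\section{The Process for General Kernels}

In this section we prove Theorem \ref{gen}. Put $b=1-e^{-\phi}\in L^1$. We
now use marks $u=(u_j)_{j\in I}$ with independent uniform coordinates. A
ring of $i$ at time $t$ with target $y$ is accepted if and only if
\begin{equation}\label{block}
u_j\ge b(X_j(t-)-y)\qquad\text{for all }j\ne i .
\end{equation}
This set of marks has measure $g_i(t,y)$. So a family that obeys
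\eqref{block} is a labeled solution. By Lemma \ref{embed}, every labeled
solution can be represented in this way.

The \emph{possible positions} of $j$ before time $t$ are the points obtained
by adding to $x_j$ the displacements of any subset of its rings before $t$.
Possible targets of a ring are defined accordingly. A ring of $i$ at time
$t$ \emph{sees} $j\ne i$ if $u_j<b(z-y)$ for some possible position $z$ of
$j$ before $t$ and some possible target $y$ of the ring. Its \emph{parents}
are the last rings before $t$ of $i$ and of the particles that it sees.
These notions depend only on $\gamma$ and on the rings.

Let $\Gamma_\dagger$ be the set of those $\gamma\in\Gamma^\psi$ for which,
almost surely, every ring has finitely many ancestors. Using a measurable
enumeration of $\gamma$, one sees that $\Gamma_\dagger$ is Borel.

\subsection{Proof of (a)}
Let $\gamma\in\Gamma_\dagger$. Whether a ring satisfies \eqref{block}
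depends only on which of its ancestors are accepted. By induction on the
number of ancestors, \eqref{block} has exactly one solution $X$. It is
adapted, and it is a measurable function of $\gamma$ and the rings. By
Lemma \ref{lift}, $P_\gamma$ exists, is unique, and is Borel in $\gamma$.

Let $\tau$ be a bounded stopping time. The rings after $\tau$ are again
Poisson and are independent of the past. For the system restarted from
$X(\tau)$, every possible position is also a possible position of the
original system. So the sets of ancestors can only shrink, and
$\gamma_\tau\in\Gamma_\dagger$ almost surely. By the optional section
theorem, almost surely $\gamma_t\in\Gamma_\dagger$ for all $t$.

\subsection{Proof of (b)}
Let $\gamma$ have law $\mu$. It lies in $\Gamma^\psi$ almost surely, because
$\psi$ is integrable. Fix $T$ and $\rho$. Let $\mathcal N_n$ be the number
of ways to choose distinct particles $i_0,\dots,i_n$, with
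$x_{i_0}\in B_\rho$, and for each $l<n$ a ring of $i_l$ that sees $i_{l+1}$,
at times $T\ge s_0>\dots>s_{n-1}$.

Let $\nu_i$ be the number of rings of $i$ in $[0,T]$. Given all times and
displacements, the probability that the chosen ring of $i_l$ sees $i_{l+1}$
is at most a sum of $2^{\nu_{i_l}}2^{\nu_{i_{l+1}}}$ translates of
$b(x_{i_{l+1}}-x_{i_l})$. These events are independent for different $l$.
Integrate over $x_{i_n},\dots,x_{i_0}$, in this order, and use
\[
\E\,4^{\nu_i}=e^{3T},\qquad
\E\sum_{\text{rings of $i$ in }[0,T]}4^{\nu_i}f(s)=4e^{3T}\int_0^Tf\,ds .
\]
We obtain
\[
\E\,\mathcal N_n\le\|k_\mu^{(n+1)}\|_\infty\,|B_\rho|\,e^{3T}\,
\frac{(4Te^{3T}\|b\|_{L^1})^n}{n!}.
\]
This is finite, and it tends to zero because $\alpha<1$.

The case $n=1$ shows that each ring has finitely many parents. If some ring
had infinitely many ancestors, K\"onig's lemma would give an infinite
sequence of rings, each a parent of the one before. Every particle occurs
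only finitely often in this sequence. Keep the last term that belongs to the
first particle, then the last term that belongs to the particle which
follows it, and so on. This shows that $\mathcal N_n\ge1$ for all $n$, for
some integers $T$ and $\rho$. That event has probability zero, so
$\mu(\Gamma_\dagger)=1$.

\subsection{Proof of (c)}
The point $X_i(t)$ is one of $2^{\nu_i}$ translates of $x_i$, where now
$T=t$. These translations are independent of $\gamma$ and independent for
different $i$, and $\E\,2^{\nu_i}=e^t$. Hence, for every Borel function
$f\ge0$ on $(\R^d)^n$,
\[
\E\sum_{i_1,\dots,i_n\text{ distinct}}f(X_{i_1}(t),\dots,X_{i_n}(t))
\le e^{nt}\|k_\mu^{(n)}\|_\infty\int f\,dx_1\cdots dx_n .
\]
This is the claimed bound, and the proof of Theorem \ref{gen} is complete.
\qed

\begin{thebibliography}{99}

\bibitem{BK} J. Bara\'nska and Yu. Kozitsky, The global evolution of states
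of a continuum Kawasaki model with repulsion, \emph{IMA J. Appl. Math.} 83
(2018).

\bibitem{BKKK} C. Berns, Yu. Kondratiev, Yu. Kozitsky and O. Kutoviy,
Kawasaki dynamics in continuum: micro- and mesoscopic descriptions,
arXiv:1109.4754.

\bibitem{BFS} G. Blelloch, J. Fineman and J. Shun, Greedy sequential maximal
independent set and matching are parallel on average, arXiv:1202.3205.

\bibitem{BM} P. Br\'emaud and L. Massouli\'e, Stability of nonlinear Hawkes
processes, \emph{Ann. Probab.} 24 (1996), 1563--1588.

\bibitem{ET} S. Esaki and H. Tanemura, Stochastic differential equations for
infinite particle systems of jump type with long range interactions,
arXiv:1809.05903.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes:
Characterization and Convergence}, Wiley, 1986.

\bibitem{FN} M. Fischer and A. Noever, Tight analysis of randomized greedy
MIS, arXiv:1707.05124.

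\bibitem{GK} N. L. Garcia and T. G. Kurtz, Spatial birth and death processes
as solutions of stochastic equations, arXiv:math/0605620.

\bibitem{GG} L. Gray and D. Griffeath, On the uniqueness and nonuniqueness
of proximity processes, \emph{Ann. Probab.} 5 (1977), 678--692.

\bibitem{Har} T. E. Harris, Nearest-neighbor Markov interaction processes on
multidimensional lattices, \emph{Adv. Math.} 9 (1972), 66--89.

\bibitem{JM} J. Jacod and J. M\'emin, Sur un type de convergence
interm\'ediaire entre la convergence en loi et la convergence en
probabilit\'e, \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in
Math. 850, Springer, 1981, 529--546.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for
Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KLR} Yu. Kondratiev, E. Lytvynov and M. R\"ockner, Equilibrium
Kawasaki dynamics of continuous particle systems, \emph{Infin. Dimens. Anal.
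Quantum Probab. Relat. Top.} 10 (2007), 185--209.

\bibitem{KR} Yu. Kozitsky and M. R\"ockner, A Markov process for an infinite
interacting particle system in the continuum, arXiv:1912.00964.

\bibitem{KR2} Yu. Kozitsky and M. R\"ockner, A Markov process for a
continuum infinite particle system with attraction, arXiv:2207.07440.

\bibitem{Pen} M. D. Penrose, Existence and spatial limit theorems for
lattice and continuum particle systems, \emph{Probab. Surv.} 5 (2008),
1--36.

\end{thebibliography}

\end{document}
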